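\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A short proof of stability for the transfer ideal of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ permute the variables of $R=\kk[x_1,\ldots,x_n]$, where $\kk$ has characteristic $p$. Derksen and Pevzner proved that the image of the transfer $R\to R^{S_n}$ is an elimination ideal whose syzygies depend only on $q=\lfloor n/p\rfloor$. We give a short proof that uses no invariant theory beyond the fundamental theorem on symmetric polynomials: both ideals are the kernel of the substitution $x_1=\cdots=x_p$. By a separate argument, we extend their determinantal presentation and their computation of Betti numbers from $q=2$ to every $q$.
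\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$, and let the symmetric group $S_n$ permute the variables of $R=\kk[x_1,\ldots,x_n]$. The invariants form the polynomial ring $R^{S_n}=\kk[e_1,\ldots,e_n]$ on the elementary symmetric polynomials. We study the ideal $I_n\subseteq R^{S_n}$ which is the image of the \textit{transfer map}
\[
\Tr:R\longrightarrow R^{S_n},\qquad h\mapsto\sum_{\sigma\in S_n}\sigma\cdot h.
\]

Write $n=qp+r$ with $0\leq r<p$. Pevzner \cite{Pevzner} conjectured that the Betti numbers of $I_n$, with degrees read mod $p$, are independent of $r$. Derksen and Pevzner \cite[Thms 2.2 and 3.1]{DP} proved this over $\FF_p$, by expressing $I_n$ as an elimination ideal and then as the extension of $I_{qp}$ along a flat map. Their proof combines Feshbach's description of the radical of a transfer ideal \cite{Feshbach}, the theorem of Shank and Wehlau that this ideal is radical for permutation actions \cite{SW}, a comparison of vanishing sets, and a flatness criterion involving regular sequences.

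In this paper, we prove the same statements without any of these four ingredients. We set $x_1=\cdots=x_p$ and compute the kernel twice. In the monomial basis it is visibly the transfer ideal, and in terms of the $e_i$ it is the elimination ideal. Stability follows because $R^{S_n}$ is a polynomial ring in $r$ variables over a copy of $R^{S_{qp}}$. As in \cite{DP}, the coefficients lie in a field; we do not address the version of the conjecture over $\ZZ_{(p)}$ stated in \cite{Pevzner}.

The polynomials $f_k$, their relation to $\prod_i(z+x_i)$, and the substitution $\iota_r$ below are all due to Derksen and Pevzner. Describing the transfer of a permutation action by orbit sums is standard; see \cite{Neusel,SW}. The cancellation of orbits of size $p$ is the usual computation of the Brauer homomorphism of a permutation module; see \cite{Broue}.

\subsection{Outline of paper}
Sections \ref{sec: elimination} and \ref{sec: stability} contain the whole proof of the main result, which consists of Theorems \ref{thm: elimination} and \ref{thm: stability} and Corollary \ref{cor: syzygies}.

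The last two sections are a supplement, and treat for every $q$ the questions answered in \cite{DP} for $q=2$. In Section \ref{sec: minors}, we prove the determinantal presentation of \cite[Conj 4.2]{DP} by finding a stable initial ideal. In Section \ref{sec: betti}, we read off the graded Betti numbers and show that the associated graded ideal has a linear resolution. We do not write down its differentials, which for $q=2$ are given equivariantly in \cite[Sec 7]{DP}.

\section{Orbit sums and the transfer ideal as an elimination ideal}\label{sec: elimination}

Put $e_0=1$. For $0\leq k\leq p-1$, define $f_k\in R^{S_n}[t]$ by
\begin{equation}\label{eq: fk}
f_k=\sum_{j=0}^{d_k}e_{jp+k}\,t^{d_k-j},\qquad\text{where }
d_k=\begin{cases}q&\text{if }k\leq r,\\ q-1&\text{if }k>r.\end{cases}
\end{equation}

\begin{thm}\label{thm: elimination}
For every $n$, we have $I_n=\langle f_0,\ldots,f_{p-1}\rangle\cap R^{S_n}$.
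\end{thm}

\begin{proof}
If $n<p$, then $\Tr(1)=n!$ is a unit and $f_0=1$, so both sides are the unit ideal. Assume $n\geq p$, and consider the substitution
\[
\rho:R[t]\longrightarrow\kk[w,x_{p+1},\ldots,x_n],\qquad x_1,\ldots,x_p\mapsto w,\quad t\mapsto -w^p,
\]
which fixes $x_{p+1},\ldots,x_n$. We show that both ideals equal $\ker\rho\cap R^{S_n}$.

\smallskip
\textit{The transfer ideal.} Let $h=\sum c_\alpha x^\alpha$ be symmetric. The transfer of $x^\alpha$ is its orbit sum multiplied by the order of the stabilizer of $\alpha$. This order is the product of the factorials of the multiplicities of the entries of $\alpha$, so it vanishes in $\kk$ exactly when $\alpha$ has $p$ equal entries. Hence $h\in I_n$ if and only if $c_\alpha=0$ for all such $\alpha$. By symmetry, this says that $c_{(a,\ldots,a,\beta)}=0$ for all $a\geq0$ and $\beta=(\beta_{p+1},\ldots,\beta_n)$.

The cycle $(1\,2\,\cdots\,p)$ permutes the terms of $h$ in orbits of size $1$ or $p$, and $\rho$ is constant on each orbit. The orbits of size $p$ therefore contribute zero to $\rho(h)$, leaving
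\[
\rho(h)=\sum_{a,\beta}c_{(a,\ldots,a,\beta)}\,w^{pa}x_{p+1}^{\beta_{p+1}}\cdots x_n^{\beta_n}.
\]
The monomials in this sum are distinct, so $\rho(h)=0$ if and only if $h\in I_n$.

\smallskip
\textit{The elimination ideal.} Grouping the $e_i$ by the residue of $i$ mod $p$ gives
\[
F(z):=\prod_{i=1}^n(z+x_i)=\sum_{i=0}^n e_iz^{n-i}=\sum_{k=0}^{p-1}z^{\,n-k-pd_k}f_k(z^p),
\]
and the exponents $n-k-pd_k$ are $0,\ldots,p-1$ in some order. Thus the $f_k(t)$ are the coefficients of the remainder when $F$ is divided by $z^p-t$. Write the quotient as $G=z^{n-p}+g_1z^{n-p-1}+\cdots+g_{n-p}$, with $g_i\in R^{S_n}[t]$. Since
\[
\rho(F)=(z+w)^p\prod_{i>p}(z+x_i)=(z^p-\rho(t))\prod_{i>p}(z+x_i),
\]
uniqueness of division gives $\rho(f_k)=0$ and $\rho(g_i)=e_i(x_{p+1},\ldots,x_n)$.

So $\rho$ induces a map on $Q=R^{S_n}[t]/\langle f_0,\ldots,f_{p-1}\rangle$. Over $Q$ we have $F=(z^p-t)G$, and hence $t,g_1,\ldots,g_{n-p}$ generate $Q$ as a $\kk$-algebra. Their images $-w^p$ and $e_i(x_{p+1},\ldots,x_n)$ are algebraically independent, so the induced map is injective. In particular, an element of $R^{S_n}$ is killed by $\rho$ if and only if it lies in $\langle f_0,\ldots,f_{p-1}\rangle$.
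\end{proof}

\section{Stability of the syzygies by adjoining variables}\label{sec: stability}

Fix $q\geq0$. Let $A=\kk[e'_1,\ldots,e'_{qp}]$ be the ring of symmetric polynomials in $qp$ variables, and let $f'_0,\ldots,f'_{p-1}\in A[t]$ be its polynomials (\ref{eq: fk}). For $n=qp+r$, define $\iota_r:A\to R^{S_n}$ by
\[
\iota_r(e'_{jp+k})=
\begin{cases}
e_{(j+1)p+k}-e_ke_{(j+1)p}&\text{if }1\leq k\leq r,\\
e_{jp+k}&\text{if }k=0\text{ or }r<k\leq p-1.
\end{cases}
\]
This map preserves degrees mod $p$, where $\deg e_i=\deg e_i'=i$.

\begin{thm}\label{thm: stability}
The map $\iota_r$ is injective and identifies $R^{S_n}$ with the polynomial ring $A[e_1,\ldots,e_r]$. Under this identification, $I_n=I_{qp}[e_1,\ldots,e_r]$. In particular, $\iota_r$ is flat and $R^{S_n}\otimes_AI_{qp}\cong I_n$.
\end{thm}

\begin{proof}
The $n$ elements $e_1,\ldots,e_r,\iota_r(e'_1),\ldots,\iota_r(e'_{qp})$ generate $R^{S_n}$, because each $e_i$ missing from this list has the form $e_{(j+1)p+k}=\iota_r(e'_{jp+k})+e_k\,\iota_r(e'_{(j+1)p})$ with $1\leq k\leq r$. As $R^{S_n}$ has transcendence degree $n$, they are algebraically independent. This is the first claim.

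By (\ref{eq: fk}), the image $\iota_r(f'_k)$ is $f_k-e_kf_0$ for $1\leq k\leq r$, and is $f_k$ otherwise. So the $f'_k$ and the $f_k$ generate the same ideal of $A[t][e_1,\ldots,e_r]$. A polynomial in $e_1,\ldots,e_r$ lies in this ideal exactly when all its coefficients lie in $\langle f'_0,\ldots,f'_{p-1}\rangle\subseteq A[t]$. Intersecting with $A[e_1,\ldots,e_r]$ and applying Theorem \ref{thm: elimination} to $n$ and to $qp$ gives the second claim.
\end{proof}

To track degrees, give $A[t]$ the $\ZZ\times\ZZ^{p-1}$-grading
\begin{equation}\label{eq: grading}
\deg e'_{jp+k}=(jp+k,\epsilon_k),\qquad \deg t=(p,0),
\end{equation}
where $\epsilon_0=0$ and $\epsilon_1,\ldots,\epsilon_{p-1}$ is the standard basis of $\ZZ^{p-1}$. The $f'_k$ are homogeneous, so $I_{qp}$ has a multigraded minimal free resolution $\cF$ over $A$.

\begin{cor}\label{cor: syzygies}
The complex $R^{S_n}\otimes_A\cF$ is a graded minimal free resolution of $I_n$, in which a basis element of $\cF$ of multidegree $(d,\alpha)$ acquires degree $d+p(\alpha_1+\cdots+\alpha_r)$. Consequently, the $\ZZ/p\ZZ$-graded Betti numbers of $I_{qp+r}$ do not depend on $r$.
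\end{cor}

\begin{proof}
The complex resolves $I_n$ by Theorem \ref{thm: stability}. The map $\iota_r$ sends multidegree $(d,\alpha)$ to degree $d+p(\alpha_1+\cdots+\alpha_r)$. This gives the degrees, and shows that the entries of the differentials still have no constant term.
\end{proof}

\section{Generators as minors for every $q$}\label{sec: minors}

From now on, $\kk$ is an arbitrary field, $p\geq2$ and $q\geq1$ are arbitrary integers, and $n=qp$. Let $S=\kk[e_1,\ldots,e_{qp}]$, multigraded as in (\ref{eq: grading}), and let $I=\langle f_0,\ldots,f_{p-1}\rangle\cap S$. The \textit{Sylvester matrix} has $2q-1$ rows, and its columns are the coefficient vectors of
\[
t^sf_0\quad(0\leq s\leq q-2)\qquad\text{and}\qquad t^sf_k\quad(0\leq s\leq q-1,\ 1\leq k\leq p-1).
\]
Let $J$ be its ideal of maximal minors. We will prove the following.

\begin{thm}\label{thm: minors}
The ideals $I$ and $J$ are equal.
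\end{thm}

This is \cite[Conj 4.2]{DP}. It can also be extracted from earlier work of Conner, Micha{\l}ek, Schindler and Szendr\H{o}i \cite{CMSS} on polynomials of equal degree, by setting one leading coefficient to $1$ and changing variables as in Section \ref{sec: stability}. Both papers choose the order so that a diagonal or antidiagonal term of each minor leads, and we borrow this idea. Their initial ideals are squarefree. Ours is stable instead, which is what yields the Betti numbers.

\begin{notation}
Put $m=p-1$. For $0\leq j\leq q-1$ and $1\leq k\leq m$, rename the coefficient of $t^j$ in $f_k$ as $y_{jm+k-1}$, and set $y_i=0$ for $i<0$. Then $S=C[y_0,\ldots,y_{qm-1}]$, where $C=\kk[e_p,e_{2p},\ldots,e_{qp}]$. Let $\cc=\langle e_p,e_{2p},\ldots,e_{qp}\rangle\subset S$. An element of multidegree $(d,\alpha)$ has degree $|\alpha|=\alpha_1+\cdots+\alpha_m$ in the $y_i$.

We order the monomials of $S$ by the following criteria in turn, the preferred monomial being the larger: higher degree, where $\deg e_i=i$; fewer factors from $C$; smaller weight, where $y_i$ has weight $i^2$ and the variables of $C$ have weight $0$; lexicographic order. This is a monomial order.

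Call an integer sequence $b=(b_0,\ldots,b_{q-1})$ \textit{admissible} if $0\leq b_j-b_{j-1}\leq m-1$ for all $j$, where $b_{-1}=0$. Put $y^b=y_{b_0}\cdots y_{b_{q-1}}$, and let $L\subset\kk[y]$ be generated by these $m^q$ monomials.
\end{notation}

Since $f_0$ is monic, row and column operations turn the Sylvester matrix into the direct sum of an identity matrix and a $q\times qm$ matrix $N$, whose columns are the remainders of the $t^sf_k$ modulo $f_0$ for $k\geq1$. So $J$ is generated by the maximal minors of $N$, and these are multihomogeneous. The matrix $N$ presents the $S$-module $S[t]/\langle f_0,\ldots,f_{m}\rangle$. By Cramer's rule $J$ annihilates this module, whence $J\subseteq I$.

\begin{lemma}\label{lem: lead}
For each admissible $b$, there is a maximal minor $D_b$ of $N$ with leading monomial $y^b$ which is congruent modulo $\cc$ to
\[
\overline{D}_b=\det\big(y_{b_j+(i-j)m}\big)_{0\leq i,j\leq q-1}.
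\]
\end{lemma}

\begin{proof}
Label the column of $t^sf_k$ by $c=k-1-sm$, so that the labels are the integers from $-(q-1)m$ to $m-1$. Modulo $\cc$ we have $f_0=t^q$, and the entry of column $c$ in the row of $t^i$ becomes $y_{c+im}$. The numbers $c_j=b_j-jm$ are strictly decreasing labels. Let $D_b$ be the minor on these columns, taken in this order; it reduces to $\overline{D}_b$.

A nonzero term $\pm\prod_jy_{c_j+\sigma(j)m}$ of $\overline{D}_b$ has weight $\sum_j(c_j+\sigma(j)m)^2$. By the rearrangement inequality, this is smallest for the identity permutation and no other. As $D_b$ is homogeneous and its remaining terms lie in $\cc$, its leading monomial is $y^b$.
\end{proof}

For a monomial $v\in\kk[y]$, let $\max(v)$ be the largest index of a variable dividing $v$. A monomial ideal is \textit{stable} if it contains $y_iv/y_{\max(v)}$ for every minimal generator $v$ and every $0\leq i<\max(v)$. We use two results of Eliahou and Kervaire \cite{EK} on a stable ideal.
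\begin{enumerate}
\item[(a)] Each monomial in the ideal is uniquely the product of a minimal generator $v$ and a monomial in the $y_i$ with $i\geq\max(v)$.
\item[(b)] The $i^{\text{th}}$ term of its minimal free resolution has one basis element for each minimal generator $v$ and each $i$-element subset $T\subseteq\{0,\ldots,\max(v)-1\}$. This element has the multidegree of $v\prod_{j\in T}y_j$.
\end{enumerate}

\begin{lemma}\label{lem: stable}
The ideal $L$ is stable. For the standard grading on $\kk[y]$, its Hilbert series is $\big((1-u)^{-m}-1\big)^q$.
\end{lemma}

\begin{proof}
Replace the last entry of an admissible $b$ by a smaller $i\geq0$, and sort the result. Either the last difference $b_{q-1}-b_{q-2}$ shrinks, or it disappears and an earlier difference splits in two. The new sequence is admissible, so $L$ is stable. Since $b_{q-1}$ is the sum of the $q$ differences, which range freely over $0,\ldots,m-1$, part (a) gives the Hilbert series
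\[
\sum_b\frac{u^q}{(1-u)^{qm-b_{q-1}}}=\left(\frac{u\sum_{s=0}^{m-1}(1-u)^s}{(1-u)^m}\right)^{q}=\big((1-u)^{-m}-1\big)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minors}]
We show that the $D_b$ form a Gr\"obner basis of $I$. Let $K$ be a splitting field of $f_0$ over the fraction field of $C$. As $f_0$ is the generic monic polynomial, its roots $\tau_1,\ldots,\tau_q$ are distinct. By the Vandermonde determinant, the $qm$ linear forms $f_k(\tau_j)$ with $k\geq1$ are coordinates on $K[y]$. Substituting $t=\tau_j$ shows that $I$ is contained in
\[
P=\bigcap_{j=1}^q\langle f_1(\tau_j),\ldots,f_m(\tau_j)\rangle\subset K[y].
\]
In the new coordinates, $P$ is spanned by the monomials involving a variable from each of $q$ disjoint sets of size $m$. Its Hilbert series is therefore $((1-u)^{-m}-1)^q$, the same as that of $L$.

Let $\Sigma$ be the set of monomials of $\kk[y]$ outside $L$. By Lemma \ref{lem: lead}, dividing any element of $S$ by the $D_b$ leaves a $C$-linear combination of $\Sigma$ as remainder. Since the $D_b$ lie in $P$, the set $\Sigma$ spans $K[y]/P$ over $K$. By the equality of Hilbert series, it is a basis. The remainder of an element of $I$ lies in $P$, so it must be zero. Thus $I=\langle D_b\rangle=J$ and $\In(I)=LS$.
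\end{proof}

\section{Syzygies for every $q$}\label{sec: betti}

Let $I'$ be the \textit{associated graded ideal} of $I$, spanned by the lowest degree forms of its elements in the standard grading, where every $e_i$ has degree $1$. For $q=2$, the Betti numbers of $I$ and $I'$ are found in \cite[Sec 7]{DP} by means of a spectral sequence and a mapping cone. Resolutions of resultant ideals were studied earlier by Jouanolou \cite{Jouanolou}, but we know of no source for the general formula below.

\begin{thm}\label{thm: betti}
The ideals $I$ and $I'$ have the same multigraded Betti numbers as $LS$, which are given by \textup{(b)}. In particular,
\[
\sum_{i\geq0}\beta_i(I)\,u^i=\left(\frac{(1+u)^{p-1}-1}{u}\right)^{q},
\]
so $I$ has $(p-1)^q$ minimal generators and $S/I$ has projective dimension $q(p-2)+1$. Moreover, $I'$ is generated by the $\overline{D}_b$ and has a linear resolution in the standard grading.
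\end{thm}

\begin{proof}
Passing to lowest degree forms preserves the dimension of each multigraded piece, so $I'$, $I$ and $\In(I)=LS$ have the same multigraded Hilbert series. Every term of $D_b$ has degree $q$ in the $y_i$, so its lowest degree form is $\overline{D}_b$. Hence $\In(I')$ contains $LS$, and must equal it. It follows that the $\overline{D}_b$ generate $I'$.

For a homogeneous ideal in a positively multigraded polynomial ring, each multigraded Betti number is at most the corresponding one of any initial ideal \cite[Thm 8.29]{MS}. By (b), the Betti numbers of $LS$ in multidegree $(d,\alpha)$ vanish outside homological degree $|\alpha|-q$. The same is then true for $I$ and $I'$. Their alternating sum in each multidegree is determined by the Hilbert series, so the Betti numbers of all three ideals agree. By (b), their generating function is
\[
\sum_b(1+u)^{b_{q-1}}=\Big(\sum_{s=0}^{m-1}(1+u)^s\Big)^q=\left(\frac{(1+u)^{m}-1}{u}\right)^q.
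\]
Finally, $I'$ is extended from $\kk[y]$, where the standard degree is $|\alpha|$, so its resolution is linear.
\end{proof}

When $\kk$ has characteristic $p$, Theorem \ref{thm: betti} and Corollary \ref{cor: syzygies} together give the graded Betti numbers of the transfer ideal $I_n$ for all $n\geq p$.

\begin{example}
Take $p=3$ and $q=2$, so that $(y_0,y_1,y_2,y_3)=(e_4,e_5,e_1,e_2)$. The admissible sequences are $(0,0)$, $(0,1)$, $(1,1)$ and $(1,2)$. They give
\[
I'=\langle e_4^2,\ e_4e_5,\ e_5^2,\ e_1e_5-e_2e_4\rangle,
\]
with Betti numbers $4,4,1$, the coefficients of $(2+u)^2$. In characteristic $3$, the ideals $I_6$, $I_7$ and $I_8$ therefore have minimal generators in degrees $(8,9,10,6)$, $(14,12,10,9)$ and $(14,15,16,12)$, respectively.
\end{example}

\end{document}
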